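\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{On stability of the fixed point property for subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Rudin--Plotkin--Hardin extension theorem, the fixed point property of a group for affine isometric actions on $L_p$ passes to closed subspaces of $L_p$, provided that $p\ne4,6,8,\dots$. We prove that each excluded exponent is a true exception. For every even $p\ge4$ we construct a finitely generated group which has the fixed point property for all $L_q$, $1<q<\infty$, and for all closed subspaces of $L_q$ with $q\ne p$, but acts without a fixed point on a closed subspace of $L_p$.
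\end{abstract}
\maketitle

\section{Introduction}

A group $G$ has property $(F_Y)$ for a Banach space $Y$ if every action of $G$ on $Y$ by affine isometries has a fixed point. For countable groups and Hilbert spaces this is Kazhdan's property $(T)$. Bader, Furman, Gelander and Monod \cite{BFGM} studied $(F_Y)$ and its linear counterpart $(T_Y)$ for $L_p$-spaces and their subspaces. They passed from $L_p$ to its subspaces by the isometry extension theorem, and for this reason their Theorems A and B exclude subspaces of $L_4,L_6,\dots$. They asked whether the exclusion is needed for $(T_Y)$ \cite[Question~4.1]{BFGM}. Cheng \cite{Ch} recently proved that it is not.

Here we settle the corresponding problem for affine actions. Let $\calE(G)$ be the set of all $p\in(1,\infty)$ such that $G$ acts without a fixed point on a closed subspace of an $L_p$-space. The critical exponent of a Kazhdan group is defined in \cite{BFGM} as $p(G)=\inf\calE(G)$. Marrakchi and de la Salle \cite{MS}, answering a question from \cite{CDH}, proved that the exponents for which $G$ acts without a fixed point on an $L_p$-space itself form a half-line, possibly empty, with an endpoint $p_G$. The extension theorem shows that $\calE(G)$ can differ from this half-line only at even integers. To our knowledge it has been open whether it can differ at all, and whether $p(G)=p_G$.

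In contrast with the linear case, it can. For every even $p\ge4$ we construct a finitely generated group $G$ with
\[
p_G=\infty\qquad\text{and}\qquad\calE(G)=\{p\}.
\]
So the fixed point property for $L_p$ passes to subspaces, for all groups, if and only if $p\ne4,6,8,\dots$. The two critical exponents need not agree, $\calE(G)$ need not be an interval, and the fixed point property for all $L_q$-spaces does not imply it for all uniformly convex spaces.

The construction starts from the idea which Randrianantoanina \cite{Ra} used to find isometric subspaces of $L_p$ of which only one is complemented. When $p$ is even the norm records only finitely many moments, so different distributions with matching moments give isometric subspaces. We match the moments of a family of random variables with those of all its translates under a group, although no invariant distribution satisfies the same relations. The rest of the work makes this obstruction visible in every affine action of one finitely generated group.

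Several other ideas are borrowed. Hiding a parity from moments of low order is the secret sharing technique used in \cite{ISW}. Enlarging a Banach space to make its isometry group more transitive goes back to Lusky \cite{Lu}. Splitting a cocycle by means of a commuting subgroup is a method of \cite{Sh,BFGM,Mi}. Lemma~\ref{gap} is a form of the argument that $\ell_p$, $p>2$, does not embed uniformly in a Hilbert space \cite{En,AMM,MN}.

Banach spaces are real and groups are countable and discrete. Actions on Banach spaces are by affine isometries. An action on a uniformly convex space has a fixed point as soon as it has a bounded orbit, namely the circumcenter of that orbit.

\section{Stability of the fixed point property when $p$ is not an even integer}

The results of this section are known. We need the extension theorem of Rudin, Plotkin and Hardin \cite{Ru,Pl,Ha} in its equivariant form \cite[Corollary~2.20]{BFGM}.

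\begin{thm}\label{RPH}
Let $1<p<\infty$, $p\ne4,6,8,\dots$, and let $G$ act by linear isometries on a closed subspace $Y$ of an $L_p$-space. Then $Y$ has an equivariant linear isometric embedding in an $L_p$-space on which $G$ acts by linear isometries.
\end{thm}

\begin{cor}\label{stable}
Let $1<p<\infty$, $p\ne4,6,8,\dots$. If $G$ has the fixed point property for all $L_p$-spaces, then $p\notin\calE(G)$.
\end{cor}

\begin{proof}
Write an action on a subspace $Y$ as $y\mapsto\pi(g)y+b(g)$. By Theorem~\ref{RPH} we may assume that $\pi$ extends to the ambient $L_p$-space. The same formula then defines an action on that space, so $b$ is bounded. Thus the action on $Y$ has a bounded orbit.
\end{proof}

\section{Example}

From now on $p\ge4$ is a fixed even integer. Our main result is the following.

\begin{thm}\label{main}
There is a finitely generated group $G$ such that
\begin{enumerate}
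\item[(a)] $G$ has the fixed point property for every $L_q$-space, $1<q<\infty$;
\item[(b)] $G$ has the fixed point property for every closed subspace of an $L_q$-space, $1<q<\infty$, $q\ne p$;
\item[(c)] $G$ acts without a fixed point on a closed subspace of an $L_p$-space.
\end{enumerate}
\end{thm}

The group will be a semidirect product $SL_5(\Z[X])\ltimes B$, where $B$ is a countable subgroup of $L_p$ acting by translations. We build $B$ in three stages, $A_*\subset A\subset B$, and then study the actions of $G$.

Let $\K$ be the field of real algebraic numbers. By a \emph{space} we mean a countable $\K$-linear subspace $A$ of an $L_p$-space, considered up to linear isometry. Put
\[
T(x_1,\dots,x_p)=\int x_1\cdots x_p\qquad(x_i\in A).
\]
Since $p$ is even, $\|x\|^p=T(x,\dots,x)$. By polarization, a linear map is isometric if and only if it preserves $T$. We call $A$ \emph{algebraic} if $T$ takes values in $\K$; the norm then takes values in $\K$ too. We write $x\perp y$ if $x$ and $y$ have disjoint supports, which is equivalent to $T(x,x,y,\dots,y)=0$. We put $x^\perp=\{y\in A:y\perp x\}$. A \emph{frame} is a finite or infinite sequence of disjoint unit vectors.

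The first stage is the moment matching. Let $\Delta=\Z/2*\Z/3$ act on the $3$-regular tree, transitively on oriented edges. The reverse of an oriented edge $e$ is denoted by $\bar e$.

\begin{lem}\label{bits}
There is an algebraic space $A_*$ of random variables, containing $\one$ and spanned by a family of $\{0,1\}$-valued variables, called bits, with the following properties. To each oriented edge $e$ there corresponds a sum of bits $Z_e$, and
\begin{enumerate}
\item[(i)] $\Delta$ acts on $A_*$ by linear isometries which fix $\one$, permute the bits and satisfy $\delta Z_e=Z_{\delta e}$;
\item[(ii)] if $\varphi:A_*\to\K$ is linear, $\varphi(\one)=1$ and $\varphi$ is $\{0,1\}$-valued on the bits, then $\varphi(Z_e)$ is odd for exactly one orientation of each edge, and for at most one of the three edges leaving each vertex.
\end{enumerate}
\end{lem}

\begin{proof}
Put $n=2p+1$ and fix an end of the tree. Independently for each $e$ pointing towards that end, choose $(x_{e,1},\dots,x_{e,n})$ uniformly among the $0$--$1$ vectors with odd sum, and put $x_{\bar e,i}=\one-x_{e,i}$. Let $Z_e=\sum_ix_{e,i}$. Then $Z_e$ is odd exactly when $e$ points towards the end. Hence $Z_eZ_f$ is even for every ordered pair $(e,f)$ of distinct edges with a common origin. For each such pair put
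\[
w_{e,f,i,j}=x_{e,i}x_{f,j},\qquad w'_{e,f,i,j}=x_{e,i}+x_{f,j}-2w_{e,f,i,j}.
\]
Given all the $x$'s, and independently for different pairs, choose $(y_{e,f,l})_{l=1}^{n^2}$ uniformly among the $0$--$1$ vectors with sum $Z_eZ_f/2$. The bits are the variables $x,w,w',y$. They satisfy the linear relations
\[
x_{e,i}+x_{\bar e,i}=\one,\quad x_{e,i}+x_{f,j}=w'_{e,f,i,j}+2w_{e,f,i,j},\quad
\sum_{i,j}w_{e,f,i,j}=2\sum_ly_{e,f,l}.
\]
Let $\varphi$ be as in (ii). The first relation gives $\varphi(Z_e)+\varphi(Z_{\bar e})=n$, which is odd. The second forces $\varphi(w_{e,f,i,j})=\varphi(x_{e,i})\varphi(x_{f,j})$. The third then shows that $\varphi(Z_e)\varphi(Z_f)$ is even. This proves (ii).

Given the $x$'s, a product of $r$ distinct variables $y_{e,f,l}$ with the same $(e,f)$ has expectation $\prod_{i<r}(Z_eZ_f/2-i)/(n^2-i)$. So the conditional expectation of a product of at most $p$ bits is a rational polynomial of degree at most $2p$ in the $x$'s, given by a rule which commutes with the action of $\Delta$ on the indices. Any $2p$ of the variables $x_{e,1},\dots,x_{e,n}$ are independent and uniformly distributed. Therefore the expectation of this polynomial is unchanged if we drop the parity condition and choose each vector $(x_{e,i})_i$ uniformly from $\{0,1\}^n$, keeping $x_{\bar e,i}=\one-x_{e,i}$. That distribution is $\Delta$-invariant. Thus all moments of the bits of order at most $p$ are rational and $\Delta$-invariant. It follows that permuting the indices preserves the norm of every linear combination of bits, which gives (i).
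\end{proof}

To enlarge $A_*$ we will glue spaces along frames. This is conveniently done with homogeneous measures. Let $I$ be countable. Call a Borel measure $m$ on $\R^I\setminus\{0\}$ \emph{homogeneous} if $m(cW)=|c|^{-p}m(W)$ for $c\ne0$, and $m(|u_i|>1)<\infty$ for $i\in I$. Let $d\rho=\frac p2|r|^{-p-1}dr$ on $\R\setminus\{0\}$. Consider the section consisting of the points whose first nonzero coordinate is $1$, with the $\sigma$-finite measure $\mu(W)=m\{ru:u\in W,\ |r|>1\}$. Then $m$ is the image of $\mu\otimes\rho$ under $(u,r)\mapsto ru$. If $\Phi\ge0$ is Borel and $\Phi(cu)=|c|^p\Phi(u)$, then $\int\Phi\,d\mu=m(\Phi>1)$. So this integral does not depend on the section. We denote it by $\oint\Phi\,dm$, and extend the notation to signed $\Phi$ by linearity.

If $A\subset L_p(\Omega,\mu)$ is a space, then $x\mapsto rx(\omega)$ is a $\K$-linear functional on $A$ for almost all $(\omega,r)$. The image of $\mu\otimes\rho$, restricted to the nonzero functionals, is a homogeneous measure $m$ with
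\[
T(x_1,\dots,x_p)=\oint u(x_1)\cdots u(x_p)\,dm(u).
\]
We say that $m$ \emph{represents} $A$. Different measures may represent the same space.

Suppose now that a space $A_v$, represented by $m_v$, is attached to each vertex $v$ of a countable tree. Suppose that for each oriented edge $e$ with origin $v$ we have a frame $\ba_e$ in $A_v$, of the same length as $\ba_{\bar e}$. A \emph{configuration} is a nonzero $\K$-linear functional $u=(u_v)$ on $\bigoplus_vA_v$ with real values. Its \emph{support} is $\{v:u_v\ne0\}$.

\begin{lem}\label{tree}
These data determine canonically a homogeneous measure $m$ on the configurations such that
\begin{enumerate}
\item[(i)] the image under $u\mapsto u_v$ of $m$ restricted to $\{u_v\ne0\}$ is $m_v$;
\item[(ii)] for almost every $u$, the support is connected, $u(\ba_e)=u(\ba_{\bar e})$ for all $e$, and $u(\ba_e)\ne0$ if both ends of $e$ are in the support;
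\item[(iii)] the form $T(x_1,\dots,x_p)=\oint u(x_1)\cdots u(x_p)\,dm$ on $\bigoplus_vA_v$ depends only on the spaces and the frames, and not on the measures $m_v$. It is $\K$-valued if all $A_v$ are algebraic and all frames are finite.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ have origin $v$, and let $a$ be the $i$-th vector of $\ba_e$. Since $\|a\|=1$, the restriction of $m_v$ to $\{u_v(a)\ne0\}$ is the image of $\kappa_{e,i}\otimes\rho$, where $\kappa_{e,i}$ is a probability measure on the section $\{u_v(a)=1\}$. Almost every $u_v$ is nonzero on at most one vector of a given frame.

Define $m^v$ by choosing $u_v$ according to $m_v$ and then moving away from $v$ as follows. Suppose that $e$ leads from $w$ to $w'$ and that $u_w$ has been chosen. If $u_w(\ba_e)=0$, put $u_{w'}=0$. If $u_w$ takes the value $r\ne0$ at the $i$-th vector of $\ba_e$, let $u_{w'}$ be $r$ times an independent sample from $\kappa_{\bar e,i}$. The measure $m^v$ is homogeneous and satisfies (ii).

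Let $e$ join $v$ and $w$. On the set where the $i$-th coordinate of $u(\ba_e)$ is nonzero, $m^v$ and $m^w$ have the same description: choose $r$ according to $\rho$, take for $u_v/r$ and $u_w/r$ independent samples from $\kappa_{e,i}$ and $\kappa_{\bar e,i}$, and move away from $e$ on both sides. So $m^v=m^w$ on $\{u_v\ne0,\ u_w\ne0\}$. The same follows for arbitrary $v$ and $w$, because on this set both measures are carried by configurations which are nonzero along the whole path from $v$ to $w$. Hence the $m^v$ are the restrictions to the sets $\{u_v\ne0\}$ of a single measure $m$. It satisfies (i) and (ii).

For (iii), let $x_k\in A_{v_k}$, and use induction on the size of the subtree spanned by $v_1,\dots,v_p$. For a single vertex we use (i). Otherwise take an edge $e$ of this subtree. Say that $v_1,\dots,v_j$ lie on the side of its origin and the remaining $v_k$ on the other side. The product $u(x_1)\cdots u(x_p)$ vanishes unless $u(\ba_e)\ne0$. Write $\ba_e=(a_i)$ and $\ba_{\bar e}=(a_i')$. On the section $\{u(a_i)=1\}$ the two sides of $e$ are independent, so
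\[
T(x_1,\dots,x_p)=\sum_iT(x_1,\dots,x_j,a_i,\dots,a_i)\,T(a_i',\dots,a_i',x_{j+1},\dots,x_p).
\]
Each factor on the right involves a smaller subtree.
\end{proof}

We apply this to the following tree. Let a group $\Lambda$ act by linear isometries on a space $A$, and let $(\ba_s,\bc_s)_{s\in S}$ be a countable family of pairs of frames of equal length. Let $\wt\Lambda$ be the free product of $\Lambda$ and the free group on generators $\tau_s$, $s\in S$. Its Bass--Serre tree has vertices $g\Lambda$, and has an edge $(g,s)$ from $g\Lambda$ to $g\tau_s\Lambda$ for each $g\in\wt\Lambda$ and $s\in S$. Write
\begin{equation}\label{induced}
M=\K\wt\Lambda\otimes_{\K\Lambda}A=\bigoplus_vA_v,\qquad A_{g\Lambda}=g\otimes A.
\end{equation}
Attach the frame $g\otimes\bc_s$ to the origin of $(g,s)$, and the frame $g\tau_s\otimes\ba_s$ to its other end. The group $\wt\Lambda$ preserves the spaces and the frames. By Lemma~\ref{tree}(iii) it preserves the form $T$ on $M$, although it need not preserve $m$. Dividing $M$ by the vectors of norm zero, we obtain a space $\wt A\supset A$. On it $\wt\Lambda$ acts by linear isometries, extending the action of $\Lambda$ on $A$, and $\tau_s\ba_s=\bc_s$.

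\begin{prop}\label{inner}
There are an algebraic space $A\supset A_*$ and a subgroup $\Lambda$ of $SL_5(\Z)$ acting on $A$ by linear isometries such that
\begin{enumerate}
\item[(i)] $\Lambda$ is transitive on the frames of each finite length;
\item[(ii)] every finite subset of $A$ is disjoint from some infinite frame;
\item[(iii)] the action of each $\delta\in\Delta$ on $A_*$ is the restriction of the action of some element of $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $A_0=A_*$ and $\Lambda_0=\Delta$. Given $(A_k,\Lambda_k)$, apply the preceding construction to all pairs of finite frames of equal length in $A_k$. Put $A_{k+1}=\wt A_k\oplus_p\K$ and $\Lambda_{k+1}=\wt\Lambda_k$, acting trivially on the last summand. The union $A$ of the $A_k$ embeds isometrically in an ultraproduct of $L_p$-spaces, so it is an algebraic space. The union of the $\Lambda_k$ acts on it, and (i)--(iii) hold. Finally, replace this countable group by a free group of countable rank which maps onto it, and embed the free group in $SL_5(\Z)$.
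\end{proof}

We fix $A$ and $\Lambda$, and denote by $\Lambda_a$ the stabilizer of $a\in A$. By (i), $\Lambda_a$ is transitive on the frames of each finite length in $a^\perp$. This includes the case $a=0$, where $a^\perp=A$. We also note that
\begin{equation}\label{two}
\begin{gathered}
\text{if $x\in a^\perp$, $r\in\K$ and $\|x\|\le2r$, then}\\
\text{$x$ is a sum of two vectors of norm $r$ in $a^\perp$.}
\end{gathered}
\end{equation}
Indeed, take $x/2\pm cy$, where $y\in a^\perp$ is a unit vector disjoint from $x$ and $c^p=r^p-\|x/2\|^p$.

In the third stage we replace $\Lambda$ by $\Gamma=SL_5(\Z[X])$. This group is generated by elementary matrices \cite{Su}, and so is finitely generated. The degree of a polynomial vector or matrix is the largest degree of its entries. The next lemma is a ping-pong argument.

\begin{lem}\label{pingpong}
For every $d\ge1$ there is $t\in\Gamma$ with the following property. If $r\ge1$, $k_1,\dots,k_r$ are nonzero integers, and $f_1,\dots,f_{r-1}\in\Gamma\setminus\{1\}$ have degree less than $d$, then $h=t^{k_1}f_1t^{k_2}\cdots f_{r-1}t^{k_r}$ has degree at least $d$.
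\end{lem}

\begin{proof}
Let $v$ be a column of $5$ indeterminates, let $W$ be an antisymmetric matrix with $10$ further indeterminates above the diagonal, and let $\ell=v^{\top}W$. For an integer matrix $f$ the polynomial
\[
\ell fv=\sum_{i<j}W_{ij}\bigl(v_i(fv)_j-v_j(fv)_i\bigr)
\]
vanishes if and only if $f$ is scalar, and has degree at most $2$ in each indeterminate. Substitute $X^{3^id}$, $1\le i\le15$, for the indeterminates. Distinct monomials become distinct powers of $X^d$. Thus $\ell v=0$, and $\ell fv\ne0$ for every nonscalar polynomial matrix $f$ of degree less than $d$. The only scalar matrix in $\Gamma$ is $1$.

Let $C\ge d$ bound the degrees of $v$ and $\ell$. Put $L=4C+1$ and $t=1+X^Lv\ell$. Then $t\in\Gamma$ and $t^k=1+kX^Lv\ell$. Consider vectors $w=\alpha v+z$ with $0\ne\alpha\in\Z[X]$ and $\deg z<\deg\alpha-2C$, where $\deg0=-\infty$. If $f\in\Gamma\setminus\{1\}$ has degree less than $d$, then $\deg\ell fw\ge\deg\alpha$ and $\deg fw\le\deg\alpha+2C$. Hence, for $k\ne0$,
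\[
t^kfw=(kX^L\ell fw)\,v+fw
\]
is again a vector of this kind, and the degree of $\alpha$ has increased by at least $L$. Starting from $w=v$ and a constant matrix $f\ne1$ in $\Gamma$, we get $\deg hfv\ge L$. So $\deg h\ge L-C\ge d$.
\end{proof}

\begin{prop}\label{outer}
There are a space $B\supset A$ and an action of $\Gamma$ on $B$ by linear isometries, extending the action of $\Lambda$ on $A$, such that $\Gamma A$ spans $B$. Moreover, $\Gamma$ is generated by $\Lambda$ and by elements each of which maps some infinite frame of $A$ onto an infinite frame of $A$.
\end{prop}

\begin{proof}
Choose a finite set $S\ni1$ which generates $\Gamma$ together with $\Lambda$, and whose elements lie in distinct cosets $s\Lambda$. Let $d$ exceed the degrees of all elements of $S\Lambda S^{-1}$, and take $t$ from Lemma~\ref{pingpong}. Split an infinite frame $\ba$ of $A$ into infinite subsequences $\bc_s$, $s\in S$. Form $\wt\Lambda$, its tree and the module \eqref{induced} for the pairs $(\ba,\bc_s)$. Define a surjective homomorphism $\Theta:\wt\Lambda\to\Gamma$ by $\Theta(\lambda)=\lambda$ and $\Theta(\tau_s)=ts$. Its kernel $N$ acts freely on the vertices. We can therefore choose the measures $m_v$ equivariantly under $N$, and then the measure $m$ of Lemma~\ref{tree} is $N$-invariant.

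We claim that the support of almost every $u$ meets each $N$-orbit at most once. Let $g\Lambda$ and $gw\Lambda$ be distinct vertices in the support, and write $w$ in reduced form,
\[
w=\lambda_0\tau_{s_1}^{\e_1}\lambda_1\cdots\tau_{s_n}^{\e_n}\lambda_n,\qquad n\ge1,\quad\e_i=\pm1.
\]
We have to show that $\Theta(w)\notin\Lambda$. Substitution gives $\Theta(w)=f_0t^{\e_1}f_1\cdots t^{\e_n}f_n$, with $f_0\in\Lambda S^{-1}$, $f_n\in S\Lambda$ and all $f_i\in S\Lambda S^{-1}$.

If $(\e_i,\e_{i+1})=(1,-1)$, then $f_i=s_i\lambda_is_{i+1}^{-1}$. This equals $1$ only when $s_i=s_{i+1}$ and $\lambda_i=1$, which is impossible in a reduced word. If $(\e_i,\e_{i+1})=(-1,1)$, then $f_i=\lambda_i$. Were it $1$, we would have $s_i\ne s_{i+1}$, and the path from $g\Lambda$ to $gw\Lambda$ would contain two edges $(h,s_i)$ and $(h,s_{i+1})$. By Lemma~\ref{tree}(ii), $u$ would be nonzero on both $h\otimes\bc_{s_i}$ and $h\otimes\bc_{s_{i+1}}$. These frames are disjoint from each other, so this happens only on a null set. Thus $f_i\ne1$ at every change of sign. After merging adjacent powers of $t$, Lemma~\ref{pingpong} shows that $f_0^{-1}\Theta(w)f_n^{-1}\notin S\Lambda S^{-1}$. This proves the claim.

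Let $v_1,v_2,\dots$ represent the $N$-orbits of vertices. Let $D$ be the set of configurations whose support contains $v_j$, where $j$ is the least index such that the support meets $Nv_j$. The sets $nD$, $n\in N$, are invariant under scalars and partition the configurations up to a null set. For $x\in M$ put
\[
\hat x(u)=\sum_{n\in N}u(nx).
\]
If $x\in A_v$, at most one term is nonzero, and so $\oint_D|\hat x|^p\,dm=\oint|u(x)|^p\,dm=\|x\|^p$. Thus the functions $\hat x$, restricted to a section of $D$, form a space $B$ which contains $A=1\otimes A$ isometrically. For vectors $x_1,\dots,x_p$ taken from vertex spaces,
\[
\oint_D\hat x_1\cdots\hat x_p\,dm=\oint u(x_1)\,\hat x_2\cdots\hat x_p\,dm
=\sum_{n_2,\dots,n_p\in N}T(x_1,n_2x_2,\dots,n_px_p).
\]
The same computation with absolute values, and H\"older's inequality, justify the interchanges. The last expression is $\wt\Lambda$-invariant, because $T$ is invariant and $N$ is normal. So $\wt\Lambda$ acts on $B$ by linear isometries. Since $N$ acts trivially, this is an action of $\Gamma$. By Lemma~\ref{tree}(ii), the element $ts$ maps $\ba$ onto $\bc_s$.
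\end{proof}

Now define $G=\Gamma\ltimes B$.

\begin{cor}\label{nofix}
The group $G$ is finitely generated and acts without a fixed point on the closure of $B$ in $L_p$.
\end{cor}

\begin{proof}
By \eqref{two}, every vector of $A$ is a sum of unit vectors, and all of these are conjugate under $\Lambda$. So $G$ is generated by $\Gamma$ and one unit vector. On the closure of $B$, let $\Gamma$ act linearly and let $B$ act by translations.
\end{proof}

It remains to find fixed points for the other actions of $G$. For the subgroup $\Gamma$ they are provided by a theorem of Oppenheim \cite{Op} on Steinberg groups over finitely generated commutative rings, of which we need the following case. For $L_q$-spaces it was proved earlier by Mimura \cite[Theorem~1.2]{Mi}.

\begin{thm}\label{gamma}
Every action of $SL_5(\Z[X])$ on a uniformly convex Banach space has a fixed point.
\end{thm}

Fix $q>2$ and an action of $G$ on a closed subspace $Y$ of $L_q(\Omega,\mu)$. By Theorem~\ref{gamma} we may assume that $\Gamma$ fixes the origin. Let $\pi$ be the linear part of the action, and let $b(x)$ be the image of the origin under $x\in B$. Then
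\[
b(x+y)=b(x)+\pi(x)b(y),\qquad b(\gamma x)=\pi(\gamma)b(x)\qquad(x,y\in B,\ \gamma\in\Gamma).
\]
In particular $\pi(\Lambda_a)$ fixes $b(a)$. Let $c_0$ be the common norm of $b(x)$ for unit vectors $x\in A$. By \eqref{two},
\begin{equation}\label{growth}
\|b(x)\|\le c_0(\|x\|+2)\qquad(x\in A).
\end{equation}

The second derivative of $\|v+sf\|^q$ at $s=0$ is $q(q-1)\int|v|^{q-2}f^2$. So linear isometries of $Y$ preserve the integrals $\int|v|^{q-2}fg$, and hence preserve disjointness.

For a subgroup $E$ of $A$, the averages of $\pi$ over any F\o lner sequence of $E$ converge strongly to a contractive projection $P_E$ onto the $\pi(E)$-fixed vectors. These projections commute with $\pi(A)$, and satisfy $P_EP_{E'}=P_{E+E'}$ and $\pi(\lambda)P_E=P_{\lambda E}\pi(\lambda)$ for $\lambda\in\Lambda$.

\begin{lem}\label{mix}
Let $a\in A$, and let $v\in Y$ be fixed by $\pi(\Lambda_a)$. If $F$ is the span of an infinite frame in $a^\perp$, then $P_Fv=P_{a^\perp}v$.
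\end{lem}

\begin{proof}
If $E$ is spanned by a frame of length $n$ in $a^\perp$, then by transitivity $\|P_Ev\|$ depends only on $n$. These numbers decrease with $n$, so they converge. Let $0\ne x\in a^\perp$, and let $F_n$ be the span of the first $n$ vectors of the given frame. Let $F_n'$ be spanned by a frame of length $n$ disjoint from $a$, $x$ and $F_n$. The norms of the four vectors
\[
P_{F_n}v,\qquad P_{F_n+F_n'}v,\qquad P_{F_n'}v,\qquad P_{\K x+F_n'}v
\]
have the same limit. Of any two consecutive ones, one is the image of the other under a contractive projection. Such a projection satisfies $\|Pw\|\le\|(w+Pw)/2\|\le\|w\|$. By uniform convexity, the distances between the four vectors tend to $0$. The last one is fixed by $\pi(x)$, so $\|(\pi(x)-1)P_{F_n}v\|\to0$. Applying $P_F$ gives $\pi(x)P_Fv=P_Fv$. Therefore $P_Fv=P_{a^\perp}P_Fv=P_{a^\perp}v$.
\end{proof}

\begin{lem}\label{gap}
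There is $C=C(q)$ such that, if $v$ is fixed by $\pi(\Lambda_a)$ and $x\in a^\perp$ is a unit vector, then $\|v-P_{a^\perp}v\|\le C\|\pi(x)v-v\|$.
\end{lem}

\begin{proof}
The vector $w=v-P_{a^\perp}v$ is fixed by $\pi(\Lambda_a)$, and we may assume that $\|w\|=1$. For $y\in a^\perp$, the number $\|\pi(y)w-w\|$ depends only on $r=\|y\|$; call it $\chi(r)$. We need a lower bound for $\chi(1)$. Since $P_{a^\perp}w=0$, there is $R\in\K$, $R>0$, with $\chi(R)\ge1/2$. By \eqref{two}, $\chi(r)\le2\chi(1)$ for $r\le1$.

Choose an integer $k$ with $Rk^{2/p-1}\le1$, put $n=k^2$, and take a frame $a_1,\dots,a_n$ in $a^\perp$. The Mazur map $J(f)=\operatorname{sgn}(f)|f|^{q/2}$ is a uniform homeomorphism between the unit spheres of $L_q$ and $L_2$, with moduli depending only on $q$ \cite[Theorem~9.1]{BL}. For $l\in\Z^n$ put
\[
H(l)=J\Bigl(\pi\Bigl(\frac Rk\sum_jl_ja_j\Bigr)w\Bigr).
\]
Let $\psi(l)$ be the value of a fixed invariant mean on the function $l'\mapsto\|H(l'+l)-H(l')\|_2^2$. By Bochner's theorem, $\psi(l)=\int(1-\cos\theta\cdot l)\,d\sigma(\theta)$ for a finite positive measure $\sigma$ on the $n$-torus.

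Let $\e\in\Z^n$ have independent coordinates, equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. With $\Sigma=\sum_j\sin^2(\theta_j/2)$ we have
\begin{gather*}
\E(1-\cos\theta\cdot\e)=1-\prod_j\cos^2(\theta_j/2)\ge1-e^{-\Sigma}\ge\tfrac12\min(1,\Sigma),\\
\frac1n\sum_j(1-\cos k\theta_j)\le2\min(1,\Sigma).
\end{gather*}
Thus $\frac1n\sum_j\psi(ke_j)\le4\,\E\psi(\e)$, where $(e_j)$ is the basis of $\Z^n$. The left side is bounded below by a positive constant depending only on $q$, because $\chi(R)\ge1/2$. On the right side $\|\frac Rk\sum_j\e_ja_j\|\le1$, so only pairs of points at distance at most $2\chi(1)$ in $L_q$ are involved. Hence $\chi(1)$ is bounded below in terms of $q$.
\end{proof}

For $x\in A$ define $\beta(x)=P_{x^\perp}b(x)$. Clearly $\beta(\lambda x)=\pi(\lambda)\beta(x)$ for $\lambda\in\Lambda$.

\begin{lem}\label{beta}
The map $\beta$ has the following properties.
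\begin{enumerate}
\item[(i)] $b-\beta$ is bounded on $A$.
\item[(ii)] $\beta(x+y)=\beta(x)+\pi(x)\beta(y)$ for all $x,y\in A$.
\item[(iii)] If $x\perp y$, then $\beta(x+y)=\beta(x)+\beta(y)$ and $\beta(x)\perp\beta(y)$.
\item[(iv)] There is $c\ge0$ such that $\|\beta(x)\|^q=c\|x\|^p$ for all $x\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
If $y\in x^\perp$ is a unit vector, then $\pi(y)b(x)-b(x)=\pi(x)b(y)-b(y)$ has norm at most $2c_0$. So (i) follows from Lemma~\ref{gap}. For (ii), let $F$ be spanned by an infinite frame disjoint from $x$ and $y$. By Lemma~\ref{mix}, $\beta=P_Fb$ at each of $x$, $y$ and $x+y$.

If $x\perp y$, then $\pi(x)$ fixes $\beta(y)$, which gives the additivity in (iii). For disjointness, let $y\ne0$, and take disjoint vectors $y_1=y,y_2,\dots$ of equal norm in $x^\perp$. The bounded form $\langle f,g\rangle=\int|\beta(x)|^{q-2}fg$ is invariant under $\pi(\Lambda_x)$. So $\langle\beta(y_i),\beta(y_j)\rangle$ takes one value $\alpha$ for $i=j$ and one value $\alpha'$ for $i\ne j$. By additivity and \eqref{growth},
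\[
n\alpha+n(n-1)\alpha'=\bigl\langle\beta(y_1+\dots+y_n),\beta(y_1+\dots+y_n)\bigr\rangle=O(n^{2/p}).
\]
Since $p>2$, we get $\alpha'=0$ and then $\alpha=0$. This means that $\beta(x)\perp\beta(y)$.

Finally, $\|\beta(x)\|^q$ is a nonnegative function of $\|x\|^p\in\K$. It is additive by (iii), and therefore linear.
\end{proof}

We now recover the bits of Lemma~\ref{bits} from $\beta$. Fix representatives of the countably many functions $\beta(z)$, $z\in A_*$. Let $\Omega_1$ be the set where $\beta(r\one)\ne0$ for some $r\in\K$.

\begin{lem}\label{point}
Every $\beta(z)$, $z\in A_*$, vanishes almost everywhere outside $\Omega_1$. For almost every $\omega\in\Omega_1$ there is a linear functional $\varphi_\omega:A_*\to\K$, depending measurably on $\omega$, such that $\varphi_\omega(\one)=1$, $\varphi_\omega$ is $\{0,1\}$-valued on the bits, and
\[
\beta(z)(\omega)=\beta\bigl(\varphi_\omega(z)\one\bigr)(\omega)\qquad(z\in A_*).
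\]
\end{lem}

\begin{proof}
Let $\xi$ be a bit and let $\xi'=\one-\xi$, so that $\xi\perp\xi'$. For $z\in A_*$ and $r,r'\in\K$, Lemma~\ref{beta} gives
\[
\beta(z+r\xi+r'\xi')-\beta(z)=\pi(z)\beta(r\xi)+\pi(z)\beta(r'\xi'),
\]
and the two terms on the right are disjoint. So the following holds for almost every $\omega$. For each $z$ and $\xi$, the function $(r,r')\mapsto\beta(z+r\xi+r'\xi')(\omega)$ depends on at most one of its two variables. Fix such an $\omega$, and put $U_z(s)=\beta(z+s\one)(\omega)$. Then there is $\epsilon_\xi(z)\in\{0,1\}$ with
\[
U_{z+r\xi}(s)=U_z\bigl(s+\epsilon_\xi(z)r\bigr)\qquad(r,s\in\K).
\]
The bits span $A_*$, so every $U_z$ is a translate of $U_0$. This proves the first assertion.

Let $\omega\in\Omega_1$. Since $U_0(0)=0$, the function $U_0$ is not constant. Its group of periods $\Pi$ is a proper subgroup of the divisible group $\K$, and so has infinite index. In particular $\epsilon_\xi(z)$ is unique. Let $\zeta$ be any bit. Computing $U_{z+r\xi+r'\zeta}$ in the two possible orders gives
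\[
\bigl(\epsilon_\xi(z)-\epsilon_\xi(z+r'\zeta)\bigr)r\in\Pi+\{0,r',-r'\}\qquad\text{for all }r\in\K.
\]
Three cosets of $\Pi$ do not cover $\K$, so the coefficient of $r$ is zero. Hence $\epsilon_\xi(z)=\epsilon_\xi$ does not depend on $z$. If $z=\sum c_\xi\xi$, it follows that
\[
U_{rz}(s)=U_0\Bigl(s+r\sum c_\xi\epsilon_\xi\Bigr)\qquad(r,s\in\K).
\]
As $\Pi\ne\K$, this identity determines the number $\varphi_\omega(z)=\sum c_\xi\epsilon_\xi$ from $z$ alone, and shows that $\varphi_\omega(\one)=1$. The required formula is the case $r=1$, $s=0$. Measurability holds because $\epsilon_\xi=1$ if and only if $\beta(r\xi)(\omega)\ne0$ for some $r$.
\end{proof}

\begin{lem}\label{zero}
If $q\ne p$, or if $Y=L_q(\Omega,\mu)$, then $b$ is bounded on $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{beta} it suffices to prove that $c=0$. For $q<p$ this follows from \eqref{growth}, since $\|\beta(x)\|\le\|b(x)\|$.

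Let $q\ge p$. The measure $d\nu=|\beta(\one)|^qd\mu$ is carried by $\Omega_1$ and has total mass $c$. We claim that, for each integer $j$,
\begin{equation}\label{invariant}
\nu\{\omega:\varphi_\omega(Z_e)=j\}\quad\text{does not depend on the oriented edge }e.
\end{equation}

Suppose first that $q>p$. We have $P_{\K\one}\beta(n\one)=nP_{\K\one}\beta(\one)$, while $\|\beta(n\one)\|=o(n)$. So $P_{\K\one}\beta(\one)=0$. Let $z=Z_e-j\one$. Then $\varphi_\omega(z)$ takes finitely many integer values. On the set where it equals $k$, Lemma~\ref{point} gives
\[
\pi(rz)\beta(\one)=\beta(rz+\one)-\beta(rz)=\beta(rk\one+\one)-\beta(rk\one)=\pi(rk\one)\beta(\one),
\]
and outside $\Omega_1$ the left side vanishes. Average over $r$ in a F\o lner sequence of $\K$. For $k\ne0$ the averages of the right side tend to $P_{\K\one}\beta(\one)=0$, and for $k=0$ they equal $\beta(\one)$. Hence
\[
\nu\{\omega:\varphi_\omega(Z_e)=j\}=\bigl\|P_{\K(Z_e-j\one)}\,\beta(\one)\bigr\|^q.
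\]
Some element of $\Lambda$ fixes $\one$ and maps $Z_e$ to any prescribed $Z_f$. This proves \eqref{invariant}.

Suppose next that $q=p$, so that $Y=L_p(\Omega,\mu)$. The functions $1_W\beta(\one)$, with $W$ measurable, are exactly the $f\in Y$ with $f\perp\beta(\one)-f$. For two such functions, inclusion of the sets modulo $\nu$-null sets is expressed by $f\perp g-f$. Let $\lambda\in\Lambda$ extend $\delta\in\Delta$. The isometry $\pi(\lambda)$ fixes $\beta(\one)$ and preserves disjointness, so it induces a measure preserving automorphism of the measure algebra of $\nu$. For a bit $\xi$, Lemma~\ref{point} gives $\beta(\xi)=1_{\{\varphi_\omega(\xi)=1\}}\beta(\one)$. So this automorphism sends $\{\varphi_\omega(\xi)=1\}$ to $\{\varphi_\omega(\delta\xi)=1\}$. The set in \eqref{invariant} is a Boolean combination of such sets, and \eqref{invariant} follows again.

Let $O_e$ be the set where $\varphi_\omega(Z_e)$ is odd. By Lemma~\ref{bits}(ii), $O_e$ and $O_{\bar e}$ partition $\Omega_1$ up to a null set. So \eqref{invariant} gives $\nu(O_e)=c/2$ for all $e$. The sets $O_e$ belonging to the three edges leaving a vertex are disjoint. Therefore $3c/2\le c$, and $c=0$.
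\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Finite generation and part (c) are Corollary~\ref{nofix}.

Let $q>2$, and consider an action as above, with $q\ne p$ or $Y=L_q(\Omega,\mu)$. The orbit of the origin under $\Lambda\ltimes A$ is $b(A)$, which is bounded by Lemma~\ref{zero}. So $\Lambda\ltimes A$ fixes a point $\eta$. Then $\pi(\Lambda)$ fixes $\eta$, and $b(x)=\eta-\pi(x)\eta$ for $x\in A$. The point $\eta_0=\eta-P_A\eta$ is also fixed by $\Lambda\ltimes A$.

Let $F$ be the span of any infinite frame in $A$. By Lemma~\ref{mix} with $a=0$ we have $\eta_0=\eta-P_F\eta$. In other words, $\eta_0$ is the limit of the averages of $b$ over any F\o lner sequence of $F$. Since $b(\gamma x)=\pi(\gamma)b(x)$, every $\gamma\in\Gamma$ which maps an infinite frame of $A$ onto another one fixes $\eta_0$. By Proposition~\ref{outer}, $\Gamma$ fixes $\eta_0$. As $\Gamma$ and $A$ generate $G$, this proves (a) and (b) for $q>2$.

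Hilbert spaces embed isometrically in $L_3$-spaces. So $G$ has the fixed point property for Hilbert spaces, and hence property $(T)$. Property $(T)$ implies the fixed point property for all closed subspaces of $L_q$ with $1<q\le2$ \cite[Theorem~1.3]{BFGM}.
\end{proof}

\begin{cor}\label{finite}
For every finite set $\mathcal S\subset\{4,6,8,\dots\}$ there is a finitely generated group $G$ with $p_G=\infty$ and $\calE(G)=\mathcal S$.
\end{cor}

\begin{proof}
Take the direct product of the groups given by Theorem~\ref{main} for $p\in\mathcal S$. An isometric action of a finite product has bounded orbits if the action of each factor does, and an action of one factor gives an action of the product.
\end{proof}

\begin{rem}
Parts (a) and (c) of Theorem~\ref{main} need Theorem~\ref{gamma} only in the form proved by Mimura, together with Corollary~\ref{stable} for $p=3$. The same holds for part (b) when $q\ne4,6,8,\dots$. Oppenheim's theorem is needed only for the remaining even exponents.
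\end{rem}

\begin{rem}
Every step up to Lemma~\ref{point} applies to the translation action of Corollary~\ref{nofix}, for which $\beta(x)=x$. The argument stops at \eqref{invariant}. The parity of $Z_e$ involves a product of $2p+1$ bits, and an isometry of a subspace of $L_p$ need not respect such a product. Whether $\calE(G)$ can be an infinite set of even integers is a question we leave open.
\end{rem}

\end{document}
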